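# A short proof of the characterization of pseudodifferential operators conjectured by Rieffel

Claude

*Autonomous unpublished manuscript*

## Resumo

Damos uma prova curta da conjectura de Rieffel, válida para qualquer $C^*$-álgebra. Escrevemos a função constante $1$ como soma finita de produtos deformados de funções de quadrado integrável por polinômios. Essa identidade fornece diretamente o símbolo do operador.

## Abstract

Let $A$ be a $C^*$-algebra and $E$ the Hilbert module obtained by completing the $A$-valued Schwartz space. Rieffel conjectured that the Heisenberg-smooth adjointable operators on $E$ which commute with the right multiplications of his deformed product are exactly the left multiplications by smooth functions with bounded derivatives. Merklen's thesis proves this for $A=\mathbb C$, and conditionally for separable $A$. Cabral and Melo proved it for unital $A$.

We give a short proof for every $A$, with multiplier-valued functions when $A$ has no unit. It uses one integration by parts, the Leibniz rule and Sobolev's lemma. Cordes' characterization of Heisenberg-smooth operators is not used, and comes out as a corollary.

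## Introduction

Let $A$ be a $C^*$-algebra and $J$ a skew-symmetric real $n\times n$ matrix. Write $CB^\infty(\mathbb R^n,A)$ for the smooth functions whose derivatives of all orders, including order zero, are bounded. Rieffel [1] equipped this space with a deformed product $\times$ depending on $J$. The Schwartz space $S^A$ is an ideal, so it carries left and right multiplications $L_Ff=F\times f$ and $R_Gf=f\times G$. Each $L_F$ extends to an adjointable operator on the Hilbert module $E$ that completes $S^A$. Rieffel conjectured [1, Chapter 4] that the $L_F$ are singled out by two properties: smoothness under conjugation by the Heisenberg group, and commutation with every $R_G$.

For $A=\mathbb C$, Melo and Merklen [3], [2, Chapter 1] deduced this from the theorem of Cordes [7] that Heisenberg-smooth operators are pseudodifferential. (Another proof of Cordes' theorem, by modulation spaces, is in [8].) The thesis [2] also shows that smoothness under translations is enough. Its last theorem proves the conjecture for separable $A$, assuming an $A$-valued version of Cordes' theorem. That version was later obtained for commutative separable unital algebras [4] and for matrices over them [5].

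The closest work to ours is that of Cabral and Melo [6], who proved the conjecture for all unital $A$. They first show, using Lie group representation theory, that Heisenberg-smooth operators preserve $S^A$. They then take the Cordes symbol map of [4] and prove an approximation theorem for it along an approximate identity, by estimating tensor product operators in $2n$ variables. Two passages to the limit finish the proof.

Our argument needs none of these steps. If the constant function $1$ belonged to $E$, an operator $T$ commuting with right multiplications would satisfy $Tg=T(1\times g)=(T1)\times g$. Although $1\notin E$, there is a finite identity
$$1=\sum_r P_rw_r ,$$
where the $w_r$ are square integrable and the $P_r$ are differential operators that represent right multiplication by polynomials. The function we want is then
$$F=\sum_r P_r\,Tw_r .$$
Translating $T$ translates $F$, and this forces $F$ to be bounded.

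The relation $T(u\times g)=(Tu)\times g$ is also the starting point in [2], [3] and [6], where $u$ runs through an approximate identity. What we add is the exact identity above, which replaces the approximation. Expressing a symbol by matrix coefficients of derivatives of the operator, through a fundamental solution, is an idea of Cordes [7]. Estimating at the origin and then translating is familiar from proofs of Beals' theorem [10, Chapter 8].

Chapter 1 states the theorem and proves its known, easier half. Chapter 2 contains the identity for $1$, and Chapter 3 proves the conjectured half. Chapter 4, which is not needed for the theorem, deduces Cordes' characterization for every $A$. Appendix A proves Sobolev's lemma in $E$.

## Chapter 1

In this chapter we fix notation, check that $L_F$ has the two properties in question, and state the theorem.

Let $M(A)$ be the multiplier algebra, identified with the adjointable maps of the Hilbert module $A$ [9, Chapter 2]. If $A$ has a unit, $M(A)=A$. Let $S$ and $S^A$ be the scalar and the $A$-valued Schwartz spaces on $\mathbb R^n$. Let $E$ be the completion of $S^A$ for the inner product $\langle f,h\rangle=\int f(x)^*h(x)\,dx$, and $\mathcal B^*(E)$ its algebra of adjointable operators. Put $\bar d\xi=(2\pi)^{-n/2}d\xi$ and $\hat g(\xi)=\int e^{-ix\xi}g(x)\,\bar dx$. The formulas
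$$\tau_zu(x)=u(x+z),\qquad M_\zeta u(x)=e^{i\zeta x}u(x),\qquad W_\xi u(x)=e^{ix\xi}u(x-J\xi)$$
define strongly continuous families of unitaries of $E$.

**Definition 1.1.** For $u:\mathbb R^n\to M(A)$ continuous and of polynomial growth, and $g$ in $S$ or $S^A$, set
$$(u\times g)(x)=\int e^{ix\xi}\,u(x-J\xi)\,\hat g(\xi)\,\bar d\xi. \tag{1.1}$$

For $u\in CB^\infty$ this is Rieffel's product [1, Proposition 3.1], normalized as in [2]. For such $g$, the operator $R_gf=f\times g$ extends boundedly from $S^A$ to the Banach space $E$, by the norm-convergent integral
$$R_gu=\int (W_\xi u)\,\hat g(\xi)\,\bar d\xi. \tag{1.2}$$

For a general $G\in CB^\infty(\mathbb R^n,A)$, the operator $R_G$ is defined on $S^A$ by Rieffel's oscillatory integral. When it is bounded, "$T$ commutes with $R_G$" has its usual meaning on $E$. Otherwise it means that $T$ preserves $S^A$ and commutes with $R_G$ there.

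**Definition 1.2.** For $T\in\mathcal B^*(E)$ put $T_{z,\zeta}=\tau_zM_{-\zeta}TM_\zeta\tau_{-z}$ and $T_z=T_{z,0}$. We call $T$ *Heisenberg-smooth* if $(z,\zeta)\mapsto T_{z,\zeta}$ is $C^\infty$ in norm, and *translation-smooth* if $z\mapsto T_z$ is. In the latter case $\partial^\beta T$ denotes $\partial_z^\beta T_z$ at $z=0$, so that $\partial_z^\beta T_z=(\partial^\beta T)_z$.

The statement of the conjecture rests on two results of Rieffel, valid for any $C^*$-algebra $B$.

* **(R1)** The product $\times$ on $CB^\infty(\mathbb R^n,B)$ is associative, and $S^B$ is a two-sided ideal [1, 2.14 and 3.3].
* **(R2)** Each $L_F$ has adjoint $L_{F^*}$, and $\|L_F\|\le c\max_{|\alpha|\le k}\|\partial^\alpha F\|_\infty$ with $c,k$ independent of $F$ [1, 4.2, 4.6 and 4.7].

Take $B=M(A)$. By (1.1), $L_F$ preserves $S^A$, so it defines an element of $\mathcal B^*(E)$. As in [2] and [6], these two results give the easier half of the theorem. The proof of the other half, Proposition 3.1, uses neither.

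**Proposition 1.3.** If $F\in CB^\infty(\mathbb R^n,M(A))$, then $L_F$ is Heisenberg-smooth and commutes with $R_G$ for every $G\in CB^\infty(\mathbb R^n,A)$.

**Proof.** Commutation is the associative law. A change of variable in (1.1) gives $(L_F)_{z,\zeta}=L_{\tau_{z-J\zeta}F}$. By Taylor's formula, $y\mapsto\tau_yF$ is $C^\infty$ for the norm $\max_{|\alpha|\le k}\|\partial^\alpha\cdot\|_\infty$. Now apply (R2). ∎

**Theorem 1.4.** Let $A$ be any $C^*$-algebra. For $T\in\mathcal B^*(E)$, the following are equivalent.

* (a) $T=L_F$ for some $F\in CB^\infty(\mathbb R^n,M(A))$.
* (b) $T$ is Heisenberg-smooth and commutes with $R_G$ for every $G\in CB^\infty(\mathbb R^n,A)$.
* (c) $T$ is translation-smooth and commutes with $R_g$ for every scalar $g\in S$.

Proposition 1.3 is (a)⇒(b). For (b)⇒(c) we need only $G\in S^A$. Indeed, $R_{ga}u=(R_gu)a$ for $g\in S$ and $a\in A$. Hence $(TR_gu-R_gTu)a=0$ for all $a$, and so $TR_g=R_gT$. It remains to prove (c)⇒(a).

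**Remark 1.5.** For unital $A$, Theorem 1.4 contains the theorem of Chapter 1 of [2], the final theorem of [2] with its extra hypotheses removed, and the solution in [6]. Without a unit, multipliers cannot be avoided, because the identity operator is $L_1$. That operator has no $A$-valued symbol, so hypothesis 4.1 of [2] fails in the non-unital case.

## Chapter 2

This chapter concerns only the integral (1.1). Here and in Proposition 3.1, $J$ may be any real matrix.

Let $\mathcal P$ be the space of smooth functions $\mathbb R^n\to M(A)$ all of whose derivatives have polynomial growth. Fourier inversion gives $a\times g=ga$ for a constant function $a$ and $g\in S$. Since $\tau_zW_\xi\tau_{-z}=e^{iz\xi}W_\xi$, we also have
$$\tau_z(u\times g)=\tau_zu\times\tau_zg,\qquad \tau_zR_g\tau_{-z}=R_{\tau_zg}. \tag{2.1}$$

**Lemma 2.1.** If $u\in\mathcal P$ and $u\times g=0$ for all $g\in S$, then $u=0$.

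**Proof.** For fixed $x$, the continuous function $\xi\mapsto e^{ix\xi}u(x-J\xi)$ has zero integral against every Schwartz function. So it vanishes, in particular at $\xi=0$. ∎

Define operators on $\mathcal P$ by
$$X_j=x_j+i\sum_kJ_{kj}\,\partial_k\qquad(1\le j\le n).$$
One may think of $X_ju$ as $u\times x_j$. A *word* is a finite product of the $X_j$, possibly empty.

**Lemma 2.2.** For each word $P$ and each $g\in S$ there is $g^P\in S$ such that
$$(Pu)\times g=u\times g^P\qquad\text{for all }u\in\mathcal P.$$

**Proof.** By induction we may assume $P=X_j$. The chain rule gives
$$e^{ix\xi}(X_ju)(x-J\xi)=\bigl(-i\partial_{\xi_j}-(J\xi)_j\bigr)\bigl[e^{ix\xi}u(x-J\xi)\bigr].$$
Insert this in (1.1) and integrate by parts. The function $g^P$ with Fourier transform $\bigl(i\partial_{\xi_j}-(J\xi)_j\bigr)\hat g$ has the required property. ∎

Let $H^\infty$ be the space of smooth scalar functions with all derivatives in $L^2(\mathbb R^n)$. By the classical Sobolev lemma, $H^\infty\subset CB^\infty$.

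**Lemma 2.3.** There are finitely many words $P_r$ and functions $w_r\in H^\infty$ with $\sum_rP_rw_r=1$.

**Proof.** Let $V$ be the space of all finite sums of this form. It is stable under each $X_j$. It is stable under each $\partial_k$, because $\partial_kX_j=X_j\partial_k+\delta_{jk}$ and $\partial_kH^\infty\subset H^\infty$. Therefore it is stable under multiplication by $x_j=X_j-i\sum_kJ_{kj}\partial_k$, and so by every polynomial. Since $V$ contains $(1+|x|^2)^{-n}$, it contains $1$. ∎

## Chapter 3

We now use Lemma 2.3 to give a meaning to $T1$.

Let $E^\infty$ be the set of $u\in E$ for which $z\mapsto\tau_zu$ is $C^\infty$, and let $\partial^\alpha u\in E^\infty$ be the derivatives of this map at $0$. Each $\varphi\in L^2(\mathbb R^n)$ defines an adjointable map $A\to E$, $a\mapsto\varphi a$, whose adjoint we write $\varphi^*$. If $\varphi\in H^\infty$, then $\varphi a\in E^\infty$.

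Lemma A.1 shows that every $u\in E^\infty$ is a function in $CB^\infty(\mathbb R^n,A)$, that $R_gu=u\times g$ for $g\in S$, and that
$$(\partial^\alpha u)(0)=\kappa^*(1-\Delta)^n\partial^\alpha u \tag{3.1}$$
for a fixed $\kappa\in L^2(\mathbb R^n)$.

If $T$ is translation-smooth, differentiating $\tau_zTu=T_z\tau_zu$ shows that $T$ preserves $E^\infty$ and that
$$\partial^\alpha(Tu)=\sum_{\beta\le\alpha}\binom\alpha\beta(\partial^\beta T)\,\partial^{\alpha-\beta}u. \tag{3.2}$$

**Proposition 3.1.** Let $T\in\mathcal B^*(E)$ be translation-smooth and commute with $R_g$ for all $g\in S$. Then there is $F\in CB^\infty(\mathbb R^n,M(A))$ such that
$$T(ga)=(Fa)\times g\qquad\text{for all }g\in S,\ a\in A.$$

**Proof.** Fix $a\in A$, take $P_r$ and $w_r$ from Lemma 2.3, and define
$$F_T=\sum_rP_r\,T(w_ra).$$
Each $T(w_ra)$ lies in $E^\infty$, so $F_T\in\mathcal P$.

*First step: $F_T$ represents $T$.* Let $g\in S$ and put $g_r=g^{P_r}$. By Lemmas 2.3 and 2.2,
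$$ga=\sum_r(P_rw_ra)\times g=\sum_rR_{g_r}(w_ra).$$
Apply $T$, commute it with the $R_{g_r}$, and use Lemma 2.2 again:
$$T(ga)=\sum_rT(w_ra)\times g_r=F_T\times g. \tag{3.3}$$

*Second step: translating $T$ translates $F_T$.* By (2.1), $T_z$ satisfies the same hypotheses as $T$. Using (3.3) for both operators, we get
$$F_{T_z}\times\tau_zg=T_z\tau_z(ga)=\tau_zT(ga)=\tau_zF_T\times\tau_zg\qquad(g\in S).$$
Lemma 2.1 gives $F_{T_z}=\tau_zF_T$. Evaluating at the origin,
$$F_T(z)=\sum_r\bigl(P_r\,T_z(w_ra)\bigr)(0).$$

*Third step: $F_T$ and its derivatives are bounded.* Since $P_r$ is a differential operator, $(P_ru)(0)$ is a fixed linear combination of values $(\partial^\alpha u)(0)$. Express these by (3.1), expand by (3.2) applied to $T_z$, and collect terms. We obtain $F_T(z)=F(z)a$, where
$$F(z)=\sum_\beta\kappa^*\,(\partial^\beta T)_z\,v_\beta . \tag{3.4}$$
The sum is finite, and the $v_\beta\in H^\infty$ are linear combinations of derivatives of the $w_r$, independent of $T$, $z$ and $a$.

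Each term of (3.4) is a composition of adjointable maps $A\to E\to E\to A$, so $F(z)\in M(A)$. The derivative $\partial^\gamma F(z)$ is the same sum with $\partial^{\beta+\gamma}T$ in place of $\partial^\beta T$. Since $\|(\partial^{\beta+\gamma}T)_z\|$ does not depend on $z$, we have $F\in CB^\infty(\mathbb R^n,M(A))$. Finally, (3.3) is the asserted identity. ∎

Under hypothesis (c), the bounded operators $T$ and $L_F$ therefore agree on the elements $ga$, which span a dense subspace of $E$. This proves (c)⇒(a) and completes the proof of Theorem 1.4.

## Chapter 4

In [2] the conjecture is derived from Cordes' characterization. Since Proposition 3.1 does not require $J$ to be skew-symmetric, we can go in the opposite direction.

For unital $A$, the next statement is the surjectivity assumed in 4.1 of [2]. Special cases are in [4], [5] and [7]. A related commutator criterion, for symbols whose values are Hilbert space operators, is in [11].

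**Corollary 4.1.** If $T\in\mathcal B^*(E)$ is Heisenberg-smooth, there is $\sigma\in CB^\infty(\mathbb R^{2n},M(A))$ such that, for all $f\in S^A$,
$$Tf=\sigma(x,D)f:=\int e^{ix\xi}\sigma(x,\xi)\hat f(\xi)\,\bar d\xi.$$

**Proof.** We work on $\mathbb R^{2n}$, with variables $(x,y)$ and the matrix $J(p,q)=(0,-p)$. The corresponding module is the exterior tensor product $E\otimes L^2(\mathbb R^n)$ [9, Chapter 4]. Let $U$ be multiplication by $e^{ixy}$. Direct substitution gives
$$UW_{(p,q)}U^{-1}=1\otimes M_q\tau_p,\qquad U\tau_{(z,\zeta)}U^{-1}=\tau_zM_{-\zeta}\otimes M_{-z}\tau_\zeta .$$
Put $T'=U^{-1}(T\otimes1)U$. By the first identity and (1.2), $T'$ commutes with $R_g$ for every $g\in S(\mathbb R^{2n})$. By the second, $T'_{(z,\zeta)}=U^{-1}(T_{z,\zeta}\otimes1)U$, so $T'$ is translation-smooth.

Proposition 3.1 gives $\sigma$ with $T'(ga)=(\sigma a)\times g$. Take $g=U^{-1}(\varphi\otimes\psi)$ with $\varphi,\psi\in S$. Integrating first in $q$ in (1.1),
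$$\bigl((\sigma a)\times g\bigr)(x,y)=\psi(y)\int e^{ixp}\sigma(x,y+p)\,a\,\hat\varphi(y+p)\,\bar dp=e^{-ixy}\,\psi(y)\,\bigl(\sigma(x,D)(\varphi a)\bigr)(x).$$
Hence $T(\varphi a)=\sigma(x,D)(\varphi a)$. The functions $\varphi a$ span a dense subspace of the Fréchet space $S^A$. Both sides, paired with a fixed test function, are continuous on $S^A$, so the identity holds for every $f\in S^A$. ∎

## Appendix A

Here we explain how elements of $E$ are regarded as functions. All integrands are norm-continuous, so $A$ need not be separable.

For $\varphi\in S$, the map $a\mapsto\varphi a$ from $A$ to $E$ has norm at most $\|\varphi\|_{L^2}$. By the Cauchy–Schwarz inequality, so has the map $\varphi^*f=\int\bar\varphi f$, which extends to $E$ as its adjoint. By continuity, both maps are defined for every $\varphi\in L^2(\mathbb R^n)$.

The functions $\varphi a$ with $\varphi\in S$ span a dense subspace of $S^A$, as one sees by cutting off and expanding in a Fourier series on a large cube. They therefore span a dense subspace of $E$, and $u\in E$ is determined by the values $\varphi^*u$.

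We say that $u\in E$ *is* the bounded continuous function $v:\mathbb R^n\to A$ if $\varphi^*u=\int\bar\varphi v$ for all $\varphi\in S$. In that case $u$ and $v$ determine each other. Moving the operator onto $\varphi$ shows that this identification respects $\tau_z$, $M_\zeta$ and $W_\xi$.

Let $\Lambda=(1-\Delta)^n$, and define $\kappa\in L^2(\mathbb R^n)$ by $\hat\kappa(\xi)=(2\pi)^{-n/2}(1+|\xi|^2)^{-n}$. For $\varphi\in S$ we have $\varphi*\kappa\in S$ and $\Lambda(\varphi*\kappa)=\varphi$.

**Lemma A.1.** Every $u\in E^\infty$ is a function $v\in CB^\infty(\mathbb R^n,A)$, and $\partial^\alpha v(x)=\kappa^*\tau_x\Lambda\partial^\alpha u$. For $g\in S$, the element $R_gu$ is the function $v\times g$.

**Proof.** Put $v(x)=\kappa^*\tau_x\Lambda u$. This function is smooth, with the stated derivatives, and they are bounded because $\tau_x$ is isometric.

For $\psi\in L^2$ we have $\psi^*\tau_x=(\tau_{-x}\psi)^*$. Differentiating gives $\psi^*\partial_ju=-(\partial_j\psi)^*u$ when $\psi\in S$. Hence, for $\varphi\in S$,
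$$\int\bar\varphi\,v=\int\bar\varphi(x)\,(\tau_{-x}\kappa)^*\Lambda u\,dx=(\varphi*\kappa)^*\Lambda u=\bigl(\Lambda(\varphi*\kappa)\bigr)^*u=\varphi^*u .$$
So $u$ is the function $v$. Finally, (1.2) and Fubini's theorem give
$$\varphi^*R_gu=\iint\bar\varphi(x)\,(W_\xi v)(x)\,\hat g(\xi)\,dx\,\bar d\xi=\int\bar\varphi\,(v\times g).\qquad ∎$$
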